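\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lt}{\widetilde L}

\title[Nonexistence of steady waves with a large Bernoulli constant]{Nonexistence of steady waves with a large Bernoulli constant: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lokharu's theorem that unidirectional Stokes waves with negative vorticity do not exist once the Bernoulli constant reaches an explicit value. The proof compares the flow force below a crest with that below a trough, and gives the same bound for solitary waves. We also show by a counterexample that the smaller bound asserted for solitary waves is false in the class of vorticity functions for which it was stated.
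\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

We study two-dimensional steady gravity waves on a rotational flow of finite depth, with unit density and without surface tension. In a frame travelling with the wave the fluid occupies the region $0<y<\eta(x)$, and its velocity is $(\psi_y,-\psi_x)$, where $\psi$ is the stream function. All flows in this paper are unidirectional, meaning that $\psi_y>0$ up to the boundary. The vorticity is then a function $\omega(\psi)$. If lengths are measured in units of $(m^2/g)^{1/3}$ and velocities in units of $(mg)^{1/3}$, where $m$ is the mass flux and $g$ the gravitational constant, the Euler equations reduce to
\begin{subequations}\label{stream}
\begin{alignat}{2}
\Delta\psi+\omega(\psi)&=0 &\qquad&\text{for } 0<y<\eta,\\
\tfrac12|\nabla\psi|^2+y=r,\quad \psi&=1 &&\text{on } y=\eta,\\
\psi&=0 &&\text{on } y=0.
\end{alignat}
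\end{subequations}
The number $r>0$ is the Bernoulli constant, and our concern is how large it can be. We assume that $\omega\in C^\gamma([0,1])$ for some $\gamma\in(0,1)$, and write $\Omega(p)=\int_0^p\omega(\tau)\,d\tau$.

\subsection{Stream solutions}
Solutions of \eqref{stream} that do not depend on $x$ are labelled by their speed $s$ at the bottom. Their speed on the streamline $\psi=p$ is $\sqrt{s^2-2\Omega(p)}$, so the admissible values are $s>s_0=\sqrt{2\max\Omega}$. The depth and the Bernoulli constant are
\[
d(s)=\int_0^1\frac{dp}{\sqrt{s^2-2\Omega(p)}},\qquad R(s)=\tfrac12s^2-\Omega(1)+d(s).
\]
Let $d_0$ and $R_0$ be their limits as $s\to s_0$. Both are finite under either of the following conditions, numbered as in \cite{KKL15,Lok20a}:
\begin{itemize}
\item[(ii)] $\Omega<0$ on $(0,1]$ and $\omega(0)\ne0$;
\item[(iii)] $\Omega<\Omega(1)$ on $[0,1)$ and $\omega(1)\neq0$.
\end{itemize}
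Negative vorticity functions satisfy (ii) and positive ones satisfy (iii), but both conditions allow $\omega$ to change sign.

\subsection{Formulations of main results}
Lokharu \cite[Theorem 1.1]{Lok20a} states that, under (ii) or (iii), there are no Stokes waves with $r\ge R_0-\Omega(1)$ and no solitary waves with $r\ge R_0$. This statement cannot be proved exactly as written. The following theorem gives its true parts and corrected forms of the others.

\begin{theorem}\label{thm:main}
Let $\omega\in C^\gamma([0,1])$. Under condition {\rm(ii)} there are no Stokes or solitary waves with $r\ge R_0-\Omega(1)$. Under condition {\rm(iii)} there are no Stokes or solitary waves with $r\ge R_0$.
\end{theorem}

The bound for Stokes waves under (ii) and the bound for solitary waves under (iii) are exactly those of \cite{Lok20a}. There are two differences. The first concerns only a slip in the wording: for Stokes waves under (iii) the threshold must be read as $R_0$, which is the value quoted in the discussion in \cite{Lok20a} and is due to Kozlov, Kuznetsov and Lokharu \cite{KKL15}. Indeed, $\omega\equiv2$ gives $R_0-\Omega(1)=-1<r$ for every solution, while small-amplitude Stokes waves exist for this vorticity \cite{GW08}. The second difference is substantial, because the assertion about solitary waves under (ii) is false.

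\begin{theorem}\label{thm:example}
There is a function $\omega\in C^\infty([0,1])$ satisfying {\rm(ii)} for which \eqref{stream} has a unidirectional solitary wave with $r>R_0$.
\end{theorem}

The gap in \cite[Section 3]{Lok20a} is a continuity argument. It seeks $s_\star<s_+$, where $s_+$ labels the stream at infinity, such that a certain function $\Phi^{(s_\star)}$ has infimum zero along the surface. However, $\Phi^{(s_+)}$ is positive there but decays at infinity, so continuity yields only $s_\star=s_+$. The vorticity in Theorem~\ref{thm:example} changes sign. We do not decide whether $r<R_0$ holds for all solitary waves with $\omega<0$, and so we neither prove nor refute the bound on the Froude number derived in \cite{Lok20a} for constant vorticity.

The proof in \cite{Lok20a} relies on the flow force flux functions $\Phi^{(s)}$ (see also \cite{KLW21,Lok20b}), on integration along a nodal curve joining the bottom to the surface, and on bounds for the profile from \cite{KKL15}. Our proof of Theorem~\ref{thm:main} uses none of these and involves only two vertical lines. Comparing crests and troughs with streams goes back to Keady and Norbury \cite{KN75,KN78}; see also \cite{Ben95}. The monotonicity along these lines is well known, see for instance \cite{Hur11}, and identity \eqref{balance} below is a limiting case of the formula for the surface values of $\Phi^{(s)}$ in \cite{Lok20a}. The new step is the pointwise inequality \eqref{key} below the trough, which replaces the nodal curve.

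Theorem~\ref{thm:main} is proved in Section~\ref{s:proof}. Section~\ref{s:example} contains the counterexample and is not needed for that proof.

\section{Preliminaries}

\subsection{Reformulation of the problem}
Following Dubreil-Jacotin \cite{DJ34}, we regard $y=h(q,p)$ as a function of $q=x$ and $p=\psi$ in the strip $S=\R\times[0,1]$. With the notation
\[
E=\frac{1+h_q^2}{2h_p^2}+\Omega(p),\qquad B=r+\Omega(1),
\]
problem \eqref{stream} becomes
\begin{equation}\label{height}
E_p=\Big(\frac{h_q}{h_p}\Big)_q\ \text{ in } S,\qquad E+h=B\ \text{ on } p=1,\qquad h=0\ \text{ on } p=0,
\end{equation}
and $\eta(q)=h(q,1)$. We consider solutions with a finite $C^{2,\gamma}(S)$ norm and $\inf h_p>0$. A stream solution has a height function $H(p;s)$, for which $E\equiv s^2/2$.

A \emph{Stokes wave} is a solution that is even and periodic in $q$, with a nonconstant profile that is nonincreasing from the crest $q=0$ to the trough $q=q_t$, where $2q_t$ is the period. For such a wave
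\begin{equation}\label{monotone}
h_q\le0\quad\text{for } 0\le q\le q_t,\ 0\le p\le 1.
\end{equation}
Indeed, this holds on the boundary of the rectangle. Differentiating \eqref{height} shows that $h_q$ solves an elliptic equation $\operatorname{div}(A\nabla h_q)=0$, so the weak maximum principle applies.

A \emph{solitary wave} is a solution, other than a stream, that tends to some $H(p;s)$ as $q\to\pm\infty$. By interpolation its first derivatives converge as well. It is known \cite[Corollary 2.2]{KLW21} that after a translation every solitary wave is even in $q$, with $h_q<0$ for $q>0$ and $0<p\le1$. Thus \eqref{monotone} holds with $q_t=+\infty$, and values on the line $q=q_t$ will mean those of the limiting stream.

\subsection{Crest and trough lines}
We mark quantities on the lines $q=0$ and $q=q_t$ by the subscripts $c$ and $t$. On each line $h_q=0$. Putting $u=1/h_p$ and $\lambda=B-\eta$, we have there
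\begin{equation}\label{lines}
E=\tfrac12u^2+\Omega,\qquad \eta=\int_0^1\frac{dp}{u},\qquad \lambda=E|_{p=1}.
\end{equation}
Note that $\lambda_c<\lambda_t$, because $\eta_c>\eta_t$.

\begin{lemma}\label{lemma:lines}
For a Stokes or solitary wave, $E_c\ge\lambda_c$ and $0<E_t\le\lambda_t$ on $[0,1]$. Furthermore, the quantity
\begin{equation}\label{force}
\int_0^1\Big(u-\frac{2\Omega}{u}\Big)dp-\lambda^2
\end{equation}
has the same value on both lines.
\end{lemma}

\begin{proof}
Where $h_q=0$, equation \eqref{height} reads $E_p=h_{qq}/h_p$. By \eqref{monotone}, $E_c$ is therefore nonincreasing in $p$ and $E_t$ is nondecreasing (constant for a solitary wave). Since $E_t(0)=u_t^2(0)/2>0$, the inequalities follow.

The last claim is the conservation of the flow force. By \eqref{height},
\[
\Big(\frac{1-h_q^2}{h_p}-2\Omega h_p\Big)_q=-2(Eh_q)_p .
\]
The integral of the right-hand side over $0<p<1$ is the $q$-derivative of $(B-\eta)^2$. It remains to integrate from $q=0$ to $q=q_t$.
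\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Consider a Stokes or solitary wave with $r\ge R_0$. We have to show that this is impossible under (iii), and that $r-R_0<-\Omega(1)$ under (ii).

Put $\lambda_0=\max\Omega$ and $D(\lambda)=\int_0^1(2\lambda-2\Omega)^{-1/2}dp$ for $\lambda\ge\lambda_0$. The assumption $r\ge R_0$ says that $\lambda_0+D(\lambda_0)\le B$. Since $\Omega<E_t\le\lambda_t$, relations \eqref{lines} give $\lambda_t>\lambda_0$ and $\eta_t\ge D(\lambda_t)$, that is, $\lambda_t+D(\lambda_t)\le B$. As $D$ is strictly convex, $\lambda+D(\lambda)<B$ for $\lambda_0<\lambda<\lambda_t$. If we had $\lambda_c>\lambda_0$, then $E_c\ge\lambda_c$ would give $\eta_c\le D(\lambda_c)$, that is, $\lambda_c+D(\lambda_c)\ge B$, a contradiction. Hence
\begin{equation}\label{crest}
\Omega(1)<\lambda_c\le\lambda_0,
\end{equation}
where the first inequality comes from \eqref{lines}. Under (iii) we have $\lambda_0=\Omega(1)$, so this case is finished.

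Now assume (ii), so that $\lambda_0=0$. Put $V=\sqrt{-2\Omega}$ and $\beta=r-R_0\geq0$. Then $d_0=\int_0^1dp/V$ and $\beta=B-d_0$. Subtracting $2\int_0^1V\,dp$ from \eqref{force}, we find
\begin{equation}\label{balance}
\int_0^1\frac{(u_c-V)^2}{u_c}\,dp-\lambda_c^2=\int_0^1\frac{(u_t-V)^2}{u_t}\,dp-\lambda_t^2 .
\end{equation}
Below the trough $u_t^2-V^2=2E_t\in(0,2\lambda_t]$. Thus $u_t>V$ and $V(u_t-V)\le\frac12(u_t^2-V^2)\le\lambda_t$, so that
\begin{equation}\label{key}
\frac{(u_t-V)^2}{u_t}=V(u_t-V)\Big(\frac1V-\frac1{u_t}\Big)\le\lambda_t\Big(\frac1V-\frac1{u_t}\Big).
\end{equation}
The positive function $1/V-1/u_t$ has integral $d_0-\eta_t=\lambda_t-\beta$. In particular $\lambda_t>\beta$. Dropping the first integral in \eqref{balance} and using \eqref{key}, we obtain
\[
\lambda_c^2\ge\lambda_t^2-\lambda_t(\lambda_t-\beta)=\beta\lambda_t\ge\beta^2 .
\]
By \eqref{crest}, $r-R_0=\beta\le|\lambda_c|<-\Omega(1)$. The theorem is proved. \qed

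\section{Proof of Theorem \ref{thm:example}}\label{s:example}

We construct a small solitary wave on a stream with a thin slow layer at the bottom and a deep fast layer above it. The fast layer shields the bottom from the wave, so the speed at the bottom can be very small without causing stagnation. In this section the mass flux $m$ and the gravitational constant $g$ are normalized only at the end.

\subsection{Choice of the stream}
Given $0<\eps\le\frac14$ and a depth $d\geq1$, define the squared speed $\rho(z)$ of the stream at height $z\in[0,d]$ by
\begin{equation}\label{rho}
1-\frac{\eps}{\rho}=(1-a)(1-b),\qquad a=e^{-z/\eps^2},\quad b=\eps e^{z-d}.
\end{equation}
Then $\rho(0)=\eps$, $\rho'(0)>0$ and $\rho>\eps$ on $(0,d]$. Writing $1/\rho=e^{z-d}+a(\eps^{-1}-e^{z-d})$, we see that
\begin{equation}\label{rho:all}
\rho\le e^{d-z},\qquad |\rho'/\rho|\le\eps^{-2},\qquad\int_0^d\frac{dz}{\rho}\le1+\eps .
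\end{equation}
If $d$ is large in terms of $\eps$, then $\eps^{-3}a\le e^{z-d}$ for $z\ge d/4$, and hence
\begin{equation}\label{rho:top}
\rho\ge\tfrac12e^{d-z},\qquad|\rho'/\rho|\le1\qquad\text{for } d/4\le z\le d.
\end{equation}

Let $w(q,z)$ be the vertical displacement of the streamline whose height at infinity is $z$. In the strip $\Sigma=\R\times[0,d]$ we consider the problem
\begin{equation}\label{w}
\operatorname{div}\big(\rho\,\nabla L(\nabla w)\big)=0,\qquad \rho\,\partial_2L(\nabla w)=gw\ \text{ on } z=d,\qquad w=0\ \text{ on } z=0,
\end{equation}
where $\nabla w=(w_q,w_z)$ and
\[
L(\xi)=\frac{|\xi|^2}{2(1+\xi_2)},\qquad \partial_1L=\frac{\xi_1}{1+\xi_2},\qquad\partial_2L=\frac12-\frac{1+\xi_1^2}{2(1+\xi_2)^2}.
\]

\begin{proposition}\label{p:existence}
There is a constant $t\in(0,1)$ with the following property. For every sufficiently small $\eps$ there is a depth $d$ such that \eqref{w} has a smooth solution $w\not\equiv0$ with $0<g\le1-t^2$. All derivatives of $w$ are bounded, $|\nabla w|\le\frac12$, and $w\to0$ as $q\to\pm\infty$.
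\end{proposition}

The point is that $t$ does not depend on $\eps$. Let us first deduce the theorem. Put
\[
p=\int_0^z\sqrt{\rho(z')}\,dz',\qquad m=p|_{z=d},\qquad h=z+w,\qquad\Omega(p)=\tfrac12(\eps-\rho(z)).
\]
Then $\omega=\Omega'$ is smooth and satisfies (ii) on $[0,m]$. Moreover $h_p=(1+w_z)/\sqrt\rho>0$ and $E=\eps/2-\rho\,\partial_2L(\nabla w)$. Thus \eqref{w} gives $E_p=(h_q/h_p)_q$ and
\[
\frac{1+h_q^2}{2h_p^2}+gh=r:=\tfrac12\rho(d)+gd\qquad\text{on } p=m,
\]
so $h$ is a unidirectional solitary wave. In the present units $R_0=\frac12(\rho(d)-\eps)+gd_0$, where
\[
d_0=\int_0^m\frac{dp}{\sqrt{\rho-\eps}}=\int_0^d\frac{dz}{\sqrt{(1-a)(1-b)}} .
\]
With $\varphi(x)=(1-x)^{-1/2}-1$, the last integrand is at most $1+\varphi(b)+2\varphi(a)$. Hence
\[
0<d_0-d\le\int_0^\eps\frac{\varphi(x)}x\,dx+2\eps^2\int_0^1\frac{\varphi(x)}{x}\,dx\le\frac\eps2+C\eps^2
\]
with an absolute constant $C$. For small $\eps$ we conclude that
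\[
r-R_0=\tfrac12\eps-g(d_0-d)\ge\tfrac12t^2\eps-C\eps^2>0 .
\]
Passing to units with $m=g=1$ multiplies $r$ and $R_0$ by the same positive factor, and Theorem~\ref{thm:example} follows.

\subsection{Proof of Proposition \ref{p:existence}}
We use the method of Turner \cite{Tur81,Tur84}: truncate $L$, solve a constrained periodic problem, and let the period tend to infinity. The parameters are chosen in the following order: $t$ is small, then $\eps\le t^2/2$ is arbitrary, then $d$ is large, and finally the half-period $\ell\ge e^d$ is large. Constants $C$ without a subscript are absolute.

\smallskip
\emph{Step 1: periodic solutions.}
Let $\chi\in C_0^\infty(\R^2)$ be equal to one on the unit disc, and put
\[
\Lt(\xi)=\frac{|\xi|^2}{2\big(1+\xi_2\chi(\xi/\delta)\big)} .
\]
Then $\Lt=L$ for $|\xi|\le\delta$, and $\nabla^2\Lt=I+O(\delta)$ uniformly as $\delta\to0$. Fix $\delta\le\frac12$ so that $\frac12I\le\nabla^2\Lt\le2I$. On the space of $H^1$ functions that are $2\ell$-periodic in $q$ and vanish at $z=0$, consider
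\[
J(w)=2\iint\rho\,\Lt(\nabla w)\,dq\,dz,\qquad Q(w)=\int w(q,d)^2\,dq,
\]
with integration over one period. By the choice of $\delta$, the Cauchy--Schwarz inequality and \eqref{rho:all},
\begin{equation}\label{trace}
\iint\rho|\nabla w|^2\le2J(w),\qquad\int w(q,z)^2dq\le(1+\eps)\iint\rho|\nabla w|^2\quad\text{for all } z .
\end{equation}

Fix a nonzero function $f\in C_0^\infty(\R)$ with $f\ge0$ and $\int f^3\ge8\int(f'^2+2f^2)$; a large multiple of any bump function will do. Let $v=t^2f(tq)(e^{z-d}-e^{-d})$, extended periodically. For small $t$ we have $|\nabla v|\le\delta$ and $v_z\ge0$, so $2\Lt(\nabla v)\le v_q^2+v_z^2-\frac12v_z^3$. Using $\rho\le e^{d-z}$, we find
\[
J(v)\le t^3\!\int f^2+t^5\!\int\big(f'^2-\tfrac18f^3\big)\le\mu:=t^3(1-2t^2)\int f^2,\qquad Q(v)=t^3(1-e^{-d})^2\!\int f^2 .
\]
Thus $\mu\le(1-t^2)Q(v)$ when $d$ is large.

Since $J$ is convex, continuous and coercive and the trace map is compact, $Q$ attains its maximum over the set $\{J\le\mu\}$ at some $w$. As $Q$ is homogeneous, the constraint is active, and so
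\begin{equation}\label{max}
J(w)=\mu\le(1-t^2)Q(w).
\end{equation}
By the Lagrange multiplier rule, $w$ is a weak solution of \eqref{w}, with $\Lt$ in place of $L$, for some $g$. Testing the equation with $w$ gives
\begin{equation}\label{g}
g\,Q(w)=\iint\rho\,\nabla\Lt(\nabla w)\cdot\nabla w .
\end{equation}
Since $\frac12|\xi|^2\le\nabla\Lt(\xi)\cdot\xi\le2|\xi|^2$, relations \eqref{trace} and \eqref{max} show that $\frac14\le g\le4$.

\smallskip
\emph{Step 2: removing the truncation.}
We use the classical local boundedness and $C^{1,\alpha}$ estimates for uniformly elliptic quasilinear equations in divergence form with Dirichlet or conormal boundary conditions \cite[Chapters 4 and 10]{LU68}, \cite{Lie88}, in the following form. Let $G_1$ and $G_2$ be the intersections of $\Sigma$ with the discs of radii $1$ and $2$ about a point of $\Sigma$. If $|\rho'/\rho|\le K$ in $G_2$, then
\begin{equation}\label{local}
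\|\nabla w\|_{C^\alpha(G_1)}\le C_K\|w\|_{L^2(G_2)},
\end{equation}
where $\alpha>0$ and $C_K$ depend only on $K$. The size of $\rho$ does not enter, since the equation may be divided by the value of $\rho$ at the centre, and $g/\rho(d)\le8$. The estimate is linear in $w$, since replacing $\Lt(\xi)$ by $\tau^{-2}\Lt(\tau\xi)$ for any $\tau>0$ preserves the ellipticity bounds.

For $z\ge d/3$ we may take $K=1$ by \eqref{rho:top}. Then \eqref{trace} and \eqref{local} give $|\nabla w|\le C\sqrt\mu\le Ct^{3/2}$.

To treat $z\le d/3$, note that $\rho\ge e^{d/2}/C$ for $d/2\le z\le d/2+1$. By \eqref{trace} this interval contains a level $z_*$ on which $\int w_q^2\,dq\le Ce^{-d/2}$ and $\int w^2\,dq\le C$. On this level
\[
\max w^2\le\frac1{2\ell}\int w^2\,dq+2\int|ww_q|\,dq\le Ce^{-d/4}.
\]
The weak maximum principle extends this bound to $0\le z\le z_*$. Now \eqref{local} with $K=\eps^{-2}$ gives $|\nabla w|\le C_\eps e^{-d/8}$ for $z\le d/3$, which is less than $t^{3/2}$ when $d$ is large.

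Altogether $M:=\max|\nabla w|\le Ct^{3/2}$. We fix $t$ so small that $Ct^{3/2}\le\min(\delta,t/2)$. Then $w$ solves \eqref{w} itself.

\smallskip
\emph{Step 3: bounds for $g$ and $M$.}
A direct computation gives
\[
\nabla L(\xi)\cdot\xi=3L(\xi)-\tfrac12|\xi|^2+\frac{\xi_2^2}{1+\xi_2}L(\xi).
\]
Inserting this into \eqref{g} and using \eqref{trace} and \eqref{max}, we obtain
\[
g\le\big(\tfrac32+M^2\big)(1-t^2)-\frac1{2(1+\eps)}\le1-\tfrac32t^2+M^2+\tfrac12\eps\le1-t^2 .
\]
On the other hand $|\nabla w|^2\le2(1+M)L(\nabla w)$, so \eqref{trace} and \eqref{max} also yield
\[
1\le(1+\eps)(1+M)(1-t^2).
\]
Since $\eps\le t^2/2$, it follows that $M\ge t^2/4$.

\smallskip
\emph{Step 4: the solitary wave.}
Keep $t$, $\eps$ and $d$ fixed, and translate each periodic solution so that $|\nabla w|$ attains its maximum on $q=0$. By \eqref{local} these solutions are bounded in $C^{1,\alpha}(\Sigma)$ uniformly in $\ell$. Along a sequence $\ell\to\infty$ they converge locally in $C^1$ to a solution $w\in C^{1,\alpha}(\Sigma)$ of \eqref{w} with
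\[
\tfrac14\le g\le1-t^2,\qquad\tfrac14t^2\le\sup|\nabla w|\le\tfrac12,\qquad\iint_\Sigma\rho|\nabla w|^2\le2\mu .
\]
By Schauder estimates $w$ is smooth, with bounded derivatives of all orders. Finally, $\nabla w$ is uniformly continuous and square integrable, so it tends to zero as $q\to\pm\infty$. Since $w=0$ at the bottom, the same is true of $w$. This proves the proposition. \qed

\end{document}
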